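\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the maximum induced density of oriented stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $\vec S_{k,\ell}$ be the star whose center has outdegree $k$ and indegree $\ell$. We determine the maximum induced density of $\vec S_{3,1}$, $\vec S_{4,1}$, $\vec S_{2,2}$ and $\vec S_{3,2}$. These are the last open cases of a conjecture of Hu, Ma, Norin and Wu, and they complete the extension of Huang's theorem on directed stars to every orientation of every star with at least four vertices. We also show that, for these four stars, every almost extremal digraph is close to an orientation of a complete bipartite graph.
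\end{abstract}

\section{Introduction}

The \emph{inducibility} $\pi_H(\emptyset)$ of a graph or digraph $H$ is the limit, as $n\to\infty$, of the largest possible proportion of $|V(H)|$-sets that induce $H$ in a host on $n$ vertices. It was introduced by Pippenger and Golumbic \cite{pg} and is known for rather few families. Undirected stars form one of them, by the work of Brown and Sidorenko \cite{bs}. This paper is about their orientations. Let $\vec S_{k,\ell}$ be the star with $k$ edges directed away from the center and $\ell$ edges directed towards it. By reversing all edges we may assume that $k\ge\ell$. Our digraphs have no loops or $2$-cycles. Allowing $2$-cycles would not change the inducibility, since deleting both edges of a $2$-cycle destroys no induced star.

Falgas-Ravry and Vaughan \cite{fv} determined the inducibility of $\vec S_{2,0}$ and $\vec S_{3,0}$. Huang \cite{huang} then proved their conjecture that, for all $k\ge2$,
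$$\pi_{\vec S_{k,0}}(\emptyset)=\max_{0\le x<1}\frac{(k+1)x(1-x)^k}{1-x^{k+1}},$$
the value given by an iterated blow-up of an edge. His symmetrization argument needs all the leaves to be interchangeable, so it does not apply when $\ell\ge1$. For that range, Hu, Ma, Norin and Wu \cite{hmnw} proposed that a suitable orientation of a complete bipartite graph is optimal. Throughout the paper we write
$$m=k+\ell,\qquad r=m-1,\qquad \lambda=\frac{k^k\ell^\ell}{m^m},\qquad \theta=\frac{(k-1)^{k-1}\ell^\ell}{r^r}.$$
With maxima taken over $0\le\alpha\le1/2$ and $0\le\xi\le1$, let
$$\omega=\omega_{k,\ell}=\begin{cases}
\max\ \lambda\big(\alpha(1-\alpha)^m+(1-\alpha)\alpha^m\big)&\text{if }k=\ell,\\[2pt]
\max\ \big(\alpha(1-\alpha)^m\xi^k(1-\xi)^\ell+\theta(1-\alpha)\alpha^m(1-\xi)\big)&\text{if }k>\ell.
\end{cases}$$
(In \cite{hmnw} the range is $\xi\le k/m$. This makes no difference, since both terms decrease beyond that point.)

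\begin{conjecture}[\cite{hmnw}]\label{conj}
If $k\ge\ell\ge1$ and $k+\ell\ge3$, then
$$\pi_{\vec S_{k,\ell}}(\emptyset)=\frac{(m+1)!}{k!\,\ell!}\,\omega_{k,\ell}.$$
\end{conjecture}

Hu, Ma, Norin and Wu proved the lower bound in all cases and the upper bound for $k+\ell\ge6$. Bo\.zyk, Grzesik and Kielak \cite{bgk} showed by flag algebras that $\pi_{\vec S_{2,1}}(\emptyset)=81/400$. This is the conjectured value, attained at $(\alpha,\xi)=(3/10,9/14)$. Four cases remain. It is remarked in \cite{hmnw}, without proof, that tighter estimates would give $(2,2)$ and $(3,2)$, while the cases with $\ell=1$ may need new ideas. We settle all four.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds for $(k,\ell)\in\{(3,1),(4,1),(2,2),(3,2)\}$, and hence it holds in full.
\end{theorem}

In particular $\pi_{\vec S_{2,2}}(\emptyset)=5/32$, and the inducibilities of $\vec S_{3,1}$, $\vec S_{4,1}$ and $\vec S_{3,2}$ are about $0.174$, $0.165$ and $0.139$. Together with \cite{bgk,hmnw,huang}, this determines the inducibility of every oriented star on at least four vertices.

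The case $\ell=1$ is delicate because, as pointed out in \cite{hmnw}, an iterated construction comes very close to the optimum. Blow up a directed path on three vertices to parts of sizes $n/5,n/5,3n/5$, and iterate inside the two small parts. The density of $\vec S_{3,1}$ is then $60/347\approx0.1729$, while the maximum is about $0.1738$.

We follow the outline of \cite{hmnw}. We split the vertices by degree into two sets $X$ and $Y$, classify the stars by how they meet these sets, and show that deviations from a complete bipartite graph cost more than they gain. Three further steps make this work for small stars. We bound the indegrees, which widens the gap between high and low degrees. We compare how often a vertex of $Y$ is a center with how often it is an in-leaf, which shows that $X$ is not too small. Finally, we use a charging argument to pay for the edges inside $X$ and inside $Y$ at the same time.

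Section \ref{sec_main} contains the proof of Theorem \ref{main}, and Section \ref{sec_stab} deduces a stability theorem. The last section lists what remains open.

\section{Main proof}\label{sec_main}

We first recall the construction from \cite{hmnw}. Take a complete bipartite graph with parts $X$ and $Y$, where $|X|=(\alpha+o(1))n$ and $\alpha$ is optimal in the definition of $\omega$. If $k=\ell$, orient it uniformly at random. If $k>\ell$, we may assume that the optimal $\xi$ is at least $(k-1)/r$. Indeed, $\xi^k(1-\xi)^\ell\le\theta\xi$ with equality at $\xi=(k-1)/r$, and substituting this bound gives a non-decreasing function of $\xi$. Thus $1-\xi\le\ell/r\le(k-1)/r$, and we can choose $Y_1\subseteq Y$ of relative size $r(1-\xi)/(k-1)+o(1)$. Direct each edge at $Y_1$ towards $X$ independently with probability $(k-1)/r$, and direct all other edges towards $Y$. In both cases the expected numbers of stars centered in $X$ and in $Y$ give the two terms of $\omega$. This proves the lower bound.

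From now on $(k,\ell)$ is one of the four pairs in Theorem \ref{main}. We work with a finite digraph whose vertex set $V$ carries a probability measure $\mu$, and write $\int_Uf$ for $\sum_{v\in U}\mu(v)f(v)$. Let $d_U^+(v)$, $d_U^-(v)$ and $d_U(v)$ be the measures of the sets of out-neighbors, in-neighbors and neighbors of $v$ in $U$. We omit $U$ when $U=V$. Let $\nu(v)=1-d(v)$ be the measure of the non-neighbors of $v$, which include $v$ itself.

A \emph{star} is a tuple $(c,o_1,\dots,o_k,i_1,\dots,i_\ell)$ with $c\to o_j$ and $i_j\to c$ for all $j$, in which no two leaves are adjacent. Leaves may coincide. The weight of a tuple is the product of the measures of its entries, and $s$ denotes the total weight of the stars. When $\mu$ is uniform, every induced $\vec S_{k,\ell}$ gives $k!\,\ell!$ stars of weight $n^{-m-1}$. So it suffices to prove that $s\le\omega$ always holds.

Let $s_c(v)$, $s_o(v)$ and $s_i(v)$ be the total weights of the $m$-tuples that complete $v$ to a star with $v=c$, $v=o_1$ and $v=i_1$, respectively. Put
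$$\sigma(v)=s_c(v)+ks_o(v)+\ell s_i(v)=\frac{\partial s}{\partial\mu(v)},\qquad\text{so that}\qquad\int\sigma=(m+1)s.$$
Let $\kappa=\ell k^k(\ell-1)^{\ell-1}/r^r$, with $0^0=1$. We use the following cases of the AM--GM inequality throughout:
$$x^ky^\ell\le\lambda(x+y)^m,\qquad x^{k-1}y^\ell\le\theta(x+y)^r,\qquad \ell x^ky^{\ell-1}\le\kappa(x+y)^r.$$
Once a leaf $v$ and the center are fixed, the other out-leaves and in-leaves come from two disjoint sets of non-neighbors of $v$. Hence, as in \cite{hmnw},
\begin{equation}\label{basic}
s_c(v)\le d^+(v)^kd^-(v)^\ell,\qquad ks_o(v)\le k\theta\, d^-(v)\nu(v)^r,\qquad \ell s_i(v)\le\kappa\, d^+(v)\nu(v)^r.
\end{equation}

The middle block of Table \ref{tab} fixes the parameters of the proof. In terms of them we define
$$C=\frac{\delta^m}{\binom mk},\qquad D=\frac{m\rho\,\delta^r}{\binom mk},\qquad
L=\begin{cases}0.52\,\delta^3&\text{if }(k,\ell)=(3,1),\\ \kappa(1-\delta)\delta^r&\text{otherwise,}\end{cases}$$
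and $P_0=\sigma_0-C-L$. Note that $k\theta\le\kappa$ in each case.

\begin{table}[ht]
\centering
\begin{tabular}{l|llll}
$(k,\ell)$&$(3,1)$&$(4,1)$&$(2,2)$&$(3,2)$\\ \hline
$\lambda$&$27/256$&$256/3125$&$1/16$&$108/3125$\\
$\theta$&$4/27$&$27/256$&$4/27$&$1/16$\\
$\kappa$&$1$&$1$&$8/27$&$27/128$\\ \hline
$\sigma_0$&0.04343&0.0329&0.026&0.0138\\
$\rho$&0.59&0.51&0.5&0.5\\
$\delta$&0.23&0.18&0.22&0.18\\
$\alpha_0$&0.17&0.08&0.04&0.08\\
$\alpha_1$&0.196&0.166&0.195&0.166\\
$\beta_0$&0.215&0.17&0.2&0.17\\ \hline
$C\le$&0.0007&0.00004&0.0004&0.00002\\
$D\le$&0.0072&0.0006&0.0036&0.0003\\
$L\le$&0.00633&0.00087&0.00247&0.00019\\
$\lambda(1-\delta)^m\le$&0.03708&0.03038&0.02314&0.01282\\
$P_0\ge$&0.0364&0.0319&0.0231&0.0135
\end{tabular}
\caption{The constants used in the proof.}\label{tab}
\end{table}

We have
\begin{equation}\label{sigma0}
\lambda(1-\delta)^m+L<\sigma_0<(m+1)\omega .
\end{equation}
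The first inequality can be read off the table. For the second, take $\alpha=1/(m+1)$ and $\xi=k/m$ when $k>\ell$, and note that $\omega_{2,2}=1/192$, attained when $\alpha(1-\alpha)=1/6$.

Call the weighted digraph \emph{balanced} if $\sigma_0\le\sigma(v)\le1.0001(m+1)s$ for every $v$. For a partition $V=X\cup Y$, let
$$E_X=\int_Xd_X,\qquad E_Y=\int_Yd_Y,\qquad E_0=\int_X\big(\mu(Y)-d_Y\big).$$
These measure the edges inside the parts and the missing edges between them.

\begin{theorem}\label{balanced}
There is a constant $\gamma>0$ such that every balanced weighted digraph has a partition $V=X\cup Y$ with $s+\gamma(E_X+E_Y+E_0)\le\omega$.
\end{theorem}

This implies Theorem \ref{main} by the usual Lagrangian argument (compare \cite{ms}). Suppose that $s>\omega$ for some weighted digraph. Keep the digraph, choose $\mu$ to maximize $s$, and delete the vertices of measure zero. All the partial derivatives $\sigma(v)$ are now equal, so they equal $(m+1)s$, which exceeds $\sigma_0$. The result is balanced, which contradicts Theorem \ref{balanced}.

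For the rest of this section we fix a balanced weighted digraph. The first lemma is needed only for $\vec S_{3,1}$, where \eqref{basic} alone is too weak for our purposes.

\begin{lemma}\label{indegree}
Let $(k,\ell)=(3,1)$. Every vertex $v$ with $\nu(v)\ge0.16$ has $d^-(v)\le0.36$. Moreover, for every vertex $v$ and $z=\max\{\nu(v),0.23\}$,
$$s_i(v)\le0.36\,\nu(v)z^2\qquad\text{and}\qquad 3s_o(v)\le0.16\,\nu(v)z^2.$$
\end{lemma}

\begin{proof}
Let $x=d^+(v)$ and $y=d^-(v)$. By \eqref{basic},
\begin{equation}\label{psi}
\sigma_0\le x^3y+\big(x+\tfrac49y\big)(1-x-y)^3 .
\end{equation}
The right side is at most $x^3+(1-x-y)^3\le(1-y)^3$, so $y\le0.7$.

Suppose that $y>0.36$ and $x+y\le0.84$. Lowering $y$ to $0.36$ with $x+y$ fixed increases the right side of \eqref{psi}. Hence the function $f(x)=0.36x^3+(x+0.16)(0.64-x)^3$ is at least $\sigma_0$ somewhere on $[0,0.48]$. On $[0,0.08]$ we have $f\le0.36\cdot0.08^3+\lambda\cdot0.8^4<0.0434$. On $[0.08,0.24]$ we have
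$$f'(x)=1.08x^2-(4x-0.16)(0.64-x)^2\le1.08x^2-0.32x<0.$$
On $[0.24,0.48]$ the function is convex, and $f(0.48)<0.0425$. So $f<\sigma_0$ throughout, a contradiction. This proves the first assertion.

Since $0.7\cdot0.16^2<0.36\cdot0.23^2$, it follows that
\begin{equation}\label{inw}
d^-(w)\min\{\nu(w),z\}^2\le0.36z^2\qquad\text{for all }w\in V\text{ and }z\ge0.23 .
\end{equation}
To bound $s_i(v)$, choose the first out-leaf $w$ among the non-neighbors of $v$. The center is an in-neighbor of $w$, and the other two out-leaves are adjacent to neither $v$ nor $w$. Thus \eqref{inw} gives $s_i(v)\le0.36\,\nu(v)z^2$. Finally $3s_o(v)\le\frac49d^-(v)\nu(v)^3$, and we apply \eqref{inw} with $w=v$.
\end{proof}

We now define the partition by
$$X=\{v:d(v)>\rho\},\qquad Y=V\setminus X,\qquad\alpha=\mu(X),\qquad T=\mu(Y)=1-\alpha .$$

\begin{lemma}\label{gap}
Every $u\in X$ satisfies $d_Y(u)>1-\delta$ and $ks_o(u)+\ell s_i(u)\le L$. In particular, $\alpha<\delta$.
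\end{lemma}

\begin{proof}
We first show that no vertex $v$ has degree $d\in[\rho,1-\delta]$. If $(k,\ell)\ne(3,1)$, then \eqref{basic} gives $\sigma(v)\le\lambda d^m+\kappa d(1-d)^r$, which is convex for $d\ge1/2$. At $d=1-\delta$ this is less than $\sigma_0$ by \eqref{sigma0}. At $d=\rho$ it is less than $0.0323$, $0.0225$ and $0.0077$ for $(4,1)$, $(2,2)$ and $(3,2)$, so again it is less than $\sigma_0$.

For $(3,1)$, let $x=d^+(v)$ and $y=d^-(v)$. Lemma \ref{indegree} gives $y\le0.36$ and
$$\sigma(v)\le x^3y+\big(0.36+\tfrac49y\big)(1-x-y)^3.$$
For fixed $y$ the right side is convex in $x$. When $x+y=0.77$ it is at most $\lambda(1-\delta)^4+L<\sigma_0$. When $x+y=0.59$ we have $x^3y\le\frac4{27}\cdot0.59^3x\le\frac49\cdot0.41^3x$, so it is at most $(0.36+\frac49\cdot0.59)\cdot0.41^3<0.0429<\sigma_0$.

Thus $\nu(u)<\delta$ for all $u\in X$. It follows that
$$ks_o(u)+\ell s_i(u)\le L\,\nu(u)/\delta .$$
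For $(3,1)$ this is Lemma \ref{indegree}. In the other cases it follows from \eqref{basic}, because $(1-\nu)\nu^{r-1}$ increases on $[0,\delta]$.

Now suppose that $p=d_Y(u)\le1-\delta$. The stars with a leaf in $X$ contribute at most $\kappa\delta^rd_X(u)$ to $s_c(u)$, since the other leaves are non-neighbors of that leaf. We have $d_X(u)=1-p-\nu(u)$ and $L/\delta\ge\kappa\delta^r$, so
$$\sigma(u)\le\lambda p^m+\kappa\delta^r\big(1-p-\nu(u)\big)+L\nu(u)/\delta\le\lambda p^m+\kappa\delta^r(1-p-\delta)+L.$$
The last expression is convex in $p$. It is at most $3L<\sigma_0$ at $p=0$, and it is less than $\sigma_0$ at $p=1-\delta$ by \eqref{sigma0}. This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{leafX}
For every vertex $v$, the stars with a leaf in $X$ contribute at most $C$ to $s_c(v)$. If $v\in Y$ and $\alpha>0$, they contribute at most $D(\alpha-d_X(v))/\alpha$ to $ks_o(v)+\ell s_i(v)$.
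\end{lemma}

\begin{proof}
We may assume that $\alpha>0$. For $U\subseteq X$, consider the $j$-tuples of pairwise non-adjacent vertices of $U\cup Y$ with at least one entry in $U$. By Lemma \ref{gap}, the non-neighbors in $Y$ of any vertex of $X$ have measure at most $\delta-\alpha$. Hence these tuples have total weight at most
$$\sum_{i=1}^j\binom ji\mu(U)^i(\delta-\alpha)^{j-i}\le\frac{\mu(U)}\alpha\,\delta^j.$$
Fix a center $c$, and require $i$ specified entries to be out-neighbors of $c$ and the other entries to be in-neighbors of $c$. The $\binom ji$ ways to specify the entries give disjoint families of equal weight, so the bound may be divided by $\binom ji$.

The first assertion is the case $U=X$, $j=m$. For the second, let $U$ be the set of non-neighbors of $v$ in $X$, and let $j=r$. The center ranges over a set of measure at most $\rho$. According to the direction of its edge to $v$, the factor that arises is $k/\binom r{k-1}$ or $\ell/\binom rk$, and both equal $m/\binom mk$.
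\end{proof}

Let $s_Y$ be the weight of the stars lying entirely in $Y$. Every other star meets $X$, so $s-s_Y\le\int_X\sigma\le1.0001(m+1)s\alpha$. Since $(m+1)s\ge\sigma_0$, this gives
\begin{equation}\label{alpha}
\alpha\ge\frac{0.9999}{m+1}-\frac{s_Y}{\sigma_0}.
\end{equation}

\begin{lemma}\label{rough}
We have $\alpha\ge\alpha_0$.
\end{lemma}

\begin{proof}
If $(k,\ell)\neq(3,1)$, substitute $s_Y\le\lambda\rho^m$ in \eqref{alpha}. So let $(k,\ell)=(3,1)$. The idea is that a vertex which is the center of many stars in $Y$ must be the in-leaf of many more.

For $v\in Y$ write $a=d^+_Y(v)$, $b=d_Y^-(v)$ and $p=d_X(v)$. Let $I(v)$ be the contribution to $s_i(v)$ of the stars centered in $Y$. By \eqref{basic} and Lemma \ref{leafX},
$$\sigma_0\le a^3b+C+I(v)+\big(p+\tfrac49b\big)(1-p-a-b)^3\le a^3b+C+I(v)+\lambda\big(1-a-\tfrac59b\big)^4.$$
Define $w\ge0$ by $a^3b=\frac95\lambda w^4$. Then $w\le a+\frac59b$ by AM--GM, and $w\le0.51$ because $a^3b\le\lambda\cdot0.59^4$. Therefore
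$$I(v)\ge0.04273-\tfrac95\lambda w^4-\lambda(1-w)^4 .$$
We claim that
\begin{equation}\label{roles}
a^3b-0.55\,I(v)\le0.00034 .
\end{equation}
If $w\le0.205$, then already $a^3b\le0.00034$. Otherwise the left side is at most
$$1.55\cdot\tfrac95\lambda w^4+0.55\,\lambda(1-w)^4-0.55\cdot0.04273 .$$
This is convex in $w$, less than $0.0002$ at $w=0.205$, and negative at $w=0.51$. The claim follows.

The quantity $\int_YI$ is the weight of the stars whose center and in-leaf lie in $Y$. Such a star either lies in $Y$ or has an out-leaf in $X$. By Lemma \ref{indegree},
$$\int_YI\le s_Y+\int_X3s_o\le s_Y+0.16\,\delta^3\alpha\le s_Y+0.00195\,\alpha .$$
Since $s_Y\le\int_Ya^3b$ and $\alpha<0.23$, summing \eqref{roles} over $Y$ gives
$$0.45\,s_Y\le0.00034(1-\alpha)+0.55\cdot0.00195\,\alpha<0.00051.$$
So $s_Y<0.00114$, and \eqref{alpha} yields $\alpha>0.17$.
\end{proof}

\begin{lemma}\label{sharp}
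Every $v\in Y$ has $d_Y(v)\le\beta_0$. Moreover, $s_Y\le\frac12\theta\beta_0^rE_Y$ and $\alpha\ge\alpha_1$.
\end{lemma}

\begin{proof}
Choose $v\in Y$ with $\beta=d_Y(v)$ maximum, and suppose that $\beta>\beta_0$. Put
$$\xi=d_Y^+(v)/\beta,\qquad g=\xi^k(1-\xi)^\ell\le\lambda,\qquad h=\kappa\xi+k\theta(1-\xi)\le\kappa.$$
If $v$ is a leaf of a star in $Y$, then the other leaves are neighbors of the center and non-neighbors of $v$. So the stars in $Y$ contribute at most $g\beta^m+h\beta\min\{\beta,T-\beta\}^r$ to $\sigma(v)$. The stars with center in $X$ and all leaves in $Y$ contribute at most $\kappa\, d_X(v)(T-\beta)^r$. Lemma \ref{leafX} covers the rest. The sum of these bounds is linear in $d_X(v)\in[0,\alpha]$, so $\sigma_0\le\Phi(\beta)$, where
$$\Phi(q)=gq^m+hq\min\{q,T-q\}^r+\max\{\kappa\alpha(T-q)^r,D\}+C .$$
The function $\Phi$ is convex on $[0,T/2]$ and on $[T/2,T]$. Also $\beta_0\le T/2\le\rho\le T$ and $\beta\le\rho$. For a contradiction it is therefore enough to show that $\Phi<\sigma_0$ at the three points $\beta_0$, $T/2$ and $\rho$.

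Let $\kappa^*=1.025$ for $(3,1)$, and $\kappa^*=\lambda+\kappa$ otherwise. Then $g+h\le\kappa^*$. To check this for $(3,1)$, write $e=1-\xi$, so that $g+h-1=e((1-e)^3-\frac59)$. This is negative for $e\ge\frac13$, and it is at most $e(\frac49-2e)\le\frac2{81}$ for $e\le\frac13$.

With $z_0=(1-\alpha_0)/2$ and $t_0=1-\alpha_0-\rho$, we have
\begin{align*}
\Phi(\beta_0)&\le\kappa^*\beta_0^m+\max\{\kappa r^rm^{-m}(1-\beta_0)^m,D\}+C,\\
\Phi(T/2)&\le\kappa^*z_0^m+\max\{\kappa\alpha_0z_0^r,D\}+C,\\
\Phi(\rho)&\le\lambda\rho^m+\kappa(1-t_0)t_0^r+D+C.
\end{align*}
The first line is AM--GM. The other two use Lemma \ref{rough} and the fact that $(1-z)z^r$ increases on $[0,1/2]$. Indeed, for $z=T/2\le z_0$ we have $\kappa^*z^m+\kappa\alpha z^r=(\kappa^*-\kappa)z^m+\kappa(1-z)z^r$, and for $t=T-\rho\le t_0$ we have $(\rho+\alpha)t^r=(1-t)t^r$. Substituting the constants gives the following bounds, each less than $\sigma_0$.
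\begin{center}
\begin{tabular}{l|cccc}
&$(3,1)$&$(4,1)$&$(2,2)$&$(3,2)$\\ \hline
$\Phi(\beta_0)\le$&0.0430&0.0325&0.0138&0.0069\\
$\Phi(T/2)\le$&0.0433&0.0260&0.0231&0.0059\\
$\Phi(\rho)\le$&0.0312&0.0202&0.0235&0.0053
\end{tabular}
\end{center}
Hence $\beta\le\beta_0$. Counting the stars in $Y$ by their centers, we get
$$s_Y\le\int_Y(d_Y^+)^k(d_Y^-)^\ell\le\theta\beta_0^r\int_Yd_Y^+=\tfrac12\theta\beta_0^rE_Y\le\tfrac12\theta\beta_0^m.$$
Substituting this in \eqref{alpha} gives $\alpha\ge\alpha_1$.
\end{proof}

We now turn to the exact count. For $u\in X$, let $A_u$ and $B_u$ be the sets of its out-neighbors and in-neighbors in $Y$, and put
$$x_u=\mu(A_u),\qquad y_u=\mu(B_u),\qquad\eps_u=T-x_u-y_u,\qquad\eta_u=d_X(u).$$
Let $P(u)$ be the contribution to $s_c(u)$ of the stars with all leaves in $Y$. Lemmas \ref{gap} and \ref{leafX} give $x_u^ky_u^\ell\ge P(u)\ge P_0$. Consequently
\begin{equation}\label{y}
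y_u\ge0.1\qquad\text{when }k>\ell.
\end{equation}
Otherwise $x_u^ky_u^\ell\le(0.9-\alpha_1)^k\,0.1^\ell$. For $(3,1)$, $(4,1)$ and $(3,2)$ this is less than $0.035$, $0.030$ and $0.004$, and so less than $P_0$.

Let $q_u$ be the $\mu$-average of $d_Y$ over $A_u$ if $\ell=1$, and over $A_u\cup B_u$ if $\ell=2$. With $\xi_u=x_u/(x_u+y_u)$, define
$$F_u=T^m\xi_u^k(1-\xi_u)^\ell,\qquad K_u=\begin{cases}\lambda\alpha^rT&\text{if }k=\ell,\\ \theta\alpha^ry_u&\text{if }k>\ell.\end{cases}$$
Since $y_u\le T(1-\xi_u)$, the definition of $\omega$ gives $\alpha(F_u+K_u)\le\omega$ for every $u\in X$. Hence
\begin{equation}\label{target}
\int_X(F_u+K_u)\le\omega .
\end{equation}
The next lemma bounds from below the loss caused by missing edges and by edges inside $Y$. It is a variant of estimates in \cite{hmnw}.

\begin{lemma}\label{loss}
For every $u\in X$ we have $P(u)\le F_u-\dfrac{P_0}T(r\eps_u+q_u)$.
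\end{lemma}

\begin{proof}
Let $A$ and $B$ be sets of out-neighbors and in-neighbors of some vertex, with measures $x,y>0$. Let $P$ be the weight of the tuples in $A^k\times B^\ell$ whose entries are pairwise non-adjacent. For $v\in A\cup B$, let $a$ and $b$ be the measures of its non-neighbors in $A$ and in $B$, and put $n_v=a+b$. Then
$$\frac ax\cdot\frac by\le\min\Big\{\frac ax,\frac by\Big\}\le\frac{n_v}{x+y}.$$
Fixing the first entry in $A$ and using $k\ge2$, we get
\begin{equation}\label{lossA}
P\le\frac{x^ky^\ell}{x+y}\cdot\frac1x\int_An_v .
\end{equation}
If $\ell=2$, the same holds with the average taken over $B$. A convex combination of the two bounds then gives
\begin{equation}\label{lossAB}
P\le\frac{x^ky^\ell}{(x+y)^2}\int_{A\cup B}n_v .
\end{equation}
Apply \eqref{lossA} or \eqref{lossAB} to $A_u$ and $B_u$, where $n_v\le T-d_Y(v)$. We obtain
$$P(u)\le F_u(1-\eps_u/T)^r(1-q_u/T).$$
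So $F_u\ge P(u)\big(1+(r\eps_u+q_u)/T\big)$, and the lemma follows from $P(u)\ge P_0$.
\end{proof}

Let $s'$ be the weight of the stars with all leaves in $X$, wherever the center lies. We show that the loss above pays for $s_Y$ and for any excess in $s'$.

\begin{lemma}\label{gain}
If $\gamma>0$ is a sufficiently small absolute constant, then
$$s'+s_Y+\gamma(E_X+E_Y)\le\int_X\Big(K_u+\frac{P_0}T(\eps_u+q_u)\Big).$$
\end{lemma}

\begin{proof}
Suppose first that $k>\ell$. Let $u\in X$ and $z=\eta_u/\alpha$. By \eqref{y} we have $\alpha/y_u\le2.3$, and
$$(1+2.3z)(1-z)^r\le(1-z)^{r-2.3}\le(1-z)^{0.7}\le1-0.7z.$$
Since $y_u$ and $\alpha$ are bounded away from zero, for small $\gamma$ this gives
\begin{equation}\label{eta}
\theta(y_u+\eta_u)(\alpha-\eta_u)^r+\gamma\eta_u\le\theta y_u\alpha^r=K_u .
\end{equation}

\medskip\noindent\emph{The case $\ell=2$.} For $(3,2)$, we count the stars in $s'$ by their first out-leaf and get $s'\le\int_X\theta(y_u+\eta_u)(\alpha-\eta_u)^r$. For $(2,2)$, we apply \eqref{lossAB} to the neighbors in $X$ of each possible center and get
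$$s'\le\lambda\alpha^2\int_X(T+\eta_u)(\alpha-\eta_u)\le\int_X\big(K_u-\lambda\alpha^2(T-\alpha)\eta_u\big).$$
In both cases $s'+\gamma E_X\le\int_XK_u$ for small $\gamma$.

Next, $E_Y\le q_u+\eps_u$ for every $u\in X$, and $\frac12\theta\beta_0^r<0.0006<\alpha_1P_0$. So Lemma \ref{sharp} gives
$$s_Y+\gamma E_Y\le\alpha P_0E_Y\le P_0\int_X(q_u+\eps_u),$$
which finishes this case.

\medskip\noindent\emph{The case $\ell=1$.} Here $r=k$, and $q_u$ does not count the edges inside $B_u$. We compensate by using that a vertex of $Y$ which sends edges to almost all of $X$ is the center of very few stars in $s'$.

For $v\in Y$ let $p_v=d_X^+(v)$ and $\tau_v=d_Y(v)/\delta$. Then $0\le\tau_v\le1$, since $\beta_0\le\delta$. For $u\in X$ and $v\in B_u$, define
$$h(u,v)=\min\big\{\theta(\alpha-\eta_u)^k,\ \alpha^{k-1}(\alpha-p_v)\big\}+\frac{\theta\eta_u(\alpha-\eta_u)^k+\gamma\eta_u}{y_u}.$$
Consider the stars in $s'$ with first out-leaf $u$. If the center is $v\in B_u$, the other leaves have weight at most the minimum above, because the in-leaf is not an out-neighbor of $v$. The centers in $X$ contribute at most $\theta\eta_u(\alpha-\eta_u)^k$ in total. Hence
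$$s'+\gamma E_X\le\int_{u\in X}\int_{v\in B_u}h(u,v).$$

We have two bounds on $h$. By \eqref{eta}, $h(u,v)\le\theta\alpha^k$. By \eqref{y} and $\eta_u(\alpha-\eta_u)^k\le\lambda\alpha^m$,
$$h(u,v)\le\theta\alpha^k+\alpha^{k-1}(\alpha-p_v)-\zeta,\qquad\text{where }\zeta=\theta\alpha^k(1-10\lambda\alpha)-10\gamma .$$
Combine these with coefficients $1-\tau_v$ and $\tau_v$, and sum. The result is
\begin{equation}\label{charge1}
s'+\gamma E_X\le\int_XK_u+\int_Y\tau_vp_v\big(\alpha^{k-1}(\alpha-p_v)-\zeta\big).
\end{equation}

The function $\alpha^m(1-10\lambda\alpha)$ increases on $[\alpha_1,\delta]$. At $\alpha_1$ it exceeds $0.00117$ for $k=3$ and $0.0001$ for $k=4$, whereas $\frac12\beta_0^k\delta$ is less than $0.00115$ and $0.00008$, respectively. So for small $\gamma$, Lemma \ref{sharp} gives
\begin{equation}\label{charge2}
s_Y+\gamma E_Y\le\big(\tfrac12\theta\beta_0^k+\gamma\big)\delta\int_Y\tau_v\le\alpha\zeta\int_Y\tau_v .
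\end{equation}
Adding \eqref{charge1} and \eqref{charge2}, we find
\begin{align*}
s'+s_Y+\gamma(E_X+E_Y)-\int_XK_u&\le\int_Y\tau_v(\alpha-p_v)(\alpha^{k-1}p_v+\zeta)\\
&\le(1+\theta)\delta^k\int_Y\tau_v(\alpha-p_v).
\end{align*}
Now $\alpha-p_v$ is the measure of the set of $u\in X$ with $v\notin B_u$. Both $x_u$ and $\delta$ are at most $T-0.1$, so
$$\int_Y\tau_v(\alpha-p_v)=\int_{u\in X}\int_{v\in Y\setminus B_u}\tau_v\le\int_X\Big(\frac{x_uq_u}\delta+\eps_u\Big)\le\frac{T-0.1}\delta\int_X(q_u+\eps_u).$$
It remains to check that $(1+\theta)\delta^{k-1}T(T-0.1)\le P_0$. Since $T\le1-\alpha_1$, the left side is less than $0.0344$ for $k=3$ and less than $0.004$ for $k=4$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
Let $s''$ be the weight of the stars with leaves in both $X$ and $Y$, so that
$$s=\int_XP(u)+s'+s_Y+s''.$$
Summing the second bound of Lemma \ref{leafX} over $Y$ gives $s''\le DE_0/\alpha$. Table \ref{tab} shows that $D/\alpha_1<2P_0$, and we have $r\ge3$. So for small $\gamma$,
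$$s''+\gamma E_0\le2P_0E_0\le\frac{P_0}T\int_X(r-1)\eps_u.$$
Add this inequality to Lemma \ref{gain} and to the sum of Lemma \ref{loss} over $X$. The terms in $\eps_u$ and $q_u$ cancel, and \eqref{target} gives
$$s+\gamma(E_X+E_Y+E_0)\le\int_X(F_u+K_u)\le\omega.$$
This proves Theorem \ref{balanced}, and with it Theorem \ref{main}.
\end{proof}

\section{Stability of the bipartite structure}\label{sec_stab}

For $k+\ell\ge6$, it is noted in \cite{hmnw} that large extremal digraphs are orientations of complete bipartite graphs. In our four cases, the term with $\gamma$ in Theorem \ref{balanced} yields the same structure approximately, for all almost extremal digraphs.

\begin{theorem}\label{stability}
Let $(k,\ell)\in\{(3,1),(4,1),(2,2),(3,2)\}$. Suppose that the $n$-vertex digraphs $G_n$ have induced $\vec S_{k,\ell}$-density $\pi_{\vec S_{k,\ell}}(\emptyset)-o(1)$. Then $G_n$ can be made into an orientation of a complete bipartite graph by adding and deleting $o(n^2)$ edges.
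\end{theorem}

\begin{proof}
Give $G_n$ the uniform measure $\mu$, so that $s=\omega-o(1)$. The function $f=\sigma-(m+1)s$ satisfies $\int f=0$ and $|f|\le m+1$. Hence $(1+tf)\mu$ is a probability measure for $0<t<1/(m+1)$. Under this measure the stars have total weight $s+t\int f^2+O(t^2)$, where the implied constant depends only on $m$. By Section \ref{sec_main} this is at most $\omega$. Letting $n\to\infty$ and then $t\to0$ shows that $\int f^2=o(1)$.

So $\sigma(v)=(m+1)\omega+o(1)$ uniformly outside a set of $o(n)$ vertices. Delete that set and take the uniform measure on what remains. This changes $s$ and every remaining $\sigma(v)$ by $o(1)$, so by \eqref{sigma0} the new digraph is balanced for large $n$. Theorem \ref{balanced} now gives a partition with $E_X+E_Y+E_0=o(1)$. The deleted vertices can be placed in either part.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
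\item Apart from the trivial single edge, the only oriented star not covered by Huang's theorem and Theorem \ref{main} is the directed path $\vec S_{1,1}$. The formula of Conjecture \ref{conj} would give $3/8$, but the iterated blow-up of the directed $4$-cycle gives $2/5$. Thomass\'e conjectured that $2/5$ is optimal, and a proof has been announced by Hladk\'y, Kr\'al' and Norin (see \cite{clp}). Our argument does not apply to this case.

\item The cases $k+\ell\ge6$ and $(k,\ell)=(2,1)$ of Conjecture \ref{conj} are quoted from \cite{hmnw} and \cite{bgk}. The latter is the only one whose proof relies on a computer. It would be interesting to prove $\pi_{\vec S_{2,1}}(\emptyset)=81/400$ by hand.

\item Theorem \ref{stability} suggests that, for large $n$, the extremal digraphs for our four stars are exactly orientations of complete bipartite graphs. We have not proved this.
\end{itemize}

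\end{document}
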